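\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{cla}{Claim}

\begin{document}

\title{An Elementary Proof of a Vertex Degree Version of the Erd\H{o}s Matching Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\delta_1(H)$ and $\nu(H)$ be the minimum vertex degree and the matching number of a $k$-uniform hypergraph $H$ on $n$ vertices, where $k\geq3$. Guo, Lu and Jiang proved that $\delta_1(H)>\binom{n-1}{k-1}-\binom{n-m}{k-1}$ forces $\nu(H)\geq m$ when $n$ is large and $m\leq(\frac{k}{2(k-1)}-\beta)\frac nk$, for any fixed $\beta>0$. We give a short proof of this theorem, valid in the wider range $m\leq(\frac1{2k-3}-\beta)n$. The only result it quotes is Farkas' lemma. It uses no nibble, regularity, containers, absorption or shifting, and no known case of the Erd\H{o}s Matching Conjecture.
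\end{abstract}

\section{Introduction}

A {\it $k$-graph} $H$ has a finite vertex set $V(H)$ and an edge set $E(H)$ consisting of $k$-element subsets of $V(H)$. We put $e(H):=|E(H)|$. The {\it degree} $d_H(v)$ of a vertex $v$ counts the edges through $v$, and $\delta_1(H)$ is the smallest degree. A family of pairwise disjoint edges is a {\it matching}, and $\nu(H)$ is the maximum size of a matching in $H$.

The Matching Conjecture of Erd\H{o}s \cite{Er65} predicts how many edges force a matching of size $m$; see \cite{CLZ,Fr13,FK22} for progress on it. Bollob\'as, Daykin and Erd\H{o}s \cite{BDE76} asked the same question for the minimum degree. The $k$-graph on $n$ vertices whose edges are all $k$-sets meeting a fixed set of $m-1$ vertices has no matching of size $m$, and its minimum degree is $\binom{n-1}{k-1}-\binom{n-m}{k-1}$. They showed that this example is optimal for $n>2k^3(m+1)$. Huang and Zhao \cite{HZ17} reached $n\geq3k^2m$ and conjectured that much more is true.

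\begin{conjecture}[Huang and Zhao, \cite{HZ17}]\label{conj}
If $m<n/k$, then every $n$-vertex $k$-graph $H$ with $\delta_1(H)>\binom{n-1}{k-1}-\binom{n-m}{k-1}$ satisfies $\nu(H)\geq m$.
\end{conjecture}

K\"uhn, Osthus and Treglown \cite{KOT13} settled the case $k=3$ for large $n$. For general $k$, K\"uhn, Osthus and Townsend \cite{KOT14} found the threshold asymptotically for $m<n/(2k-2)$, and Guo, Lu and Jiang made it exact.

\begin{theorem}[Guo, Lu and Jiang, \cite{GLJ}]\label{GLJ}
For fixed $k\geq3$ and $\beta>0$, Conjecture~\ref{conj} holds whenever $n$ is sufficiently large and $1\leq m\leq(\frac{k}{2(k-1)}-\beta)\frac nk$.
\end{theorem}

Their proof combines two rounds of randomization and the Frankl--R\"odl nibble with three results of Lu, Yu and Yuan \cite{LYY}: a stability theorem, a lemma proved by the container method, and a lemma for nearly extremal $k$-graphs.

Stronger theorems have appeared recently. Han, Lu, Wang and Yuan \cite{HLWY} determined the exact vertex degree threshold for perfect matchings. Guo, Kan, Lu and Yuan \cite{GKLY} and Wei and Xu \cite{WX} proved Ore-type theorems which cover essentially the whole range of $m$ for large $n$, and which imply Theorem~\ref{GLJ}. These proofs also need substantial tools. The one in \cite{GKLY} uses an approximate cover lemma and the equality case of a sharp tail inequality, both from \cite{CLZ}, together with absorption and an analysis of the extremal case. The one in \cite{WX} builds on \cite{HLWY} and \cite{LYY}.

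Our aim is a proof of Theorem~\ref{GLJ} that can be read from start to finish without any of this. It gives the following statement.

\begin{theorem}\label{main}
For every integer $k\geq3$ and every $\beta>0$ there is an $n_0$ with the following property. If $n\geq n_0$, $1\leq m\leq(\frac1{2k-3}-\beta)n$, and $H$ is an $n$-vertex $k$-graph with $\delta_1(H)>\binom{n-1}{k-1}-\binom{n-m}{k-1}$, then $\nu(H)\geq m$.
\end{theorem}

The choice $\beta=\frac1{2k-3}-\frac1{2k-2}$ covers all $m\leq n/(2k-2)$, so Theorem~\ref{main} contains Theorem~\ref{GLJ}. In Section 4 we reduce Theorem~\ref{main}, by deleting vertices, to the case in which no vertex is covered by all maximum matchings. That case is the next lemma.

\begin{lemma}\label{critical}
Let $k\geq3$ and $\beta>0$, and let $n$ be sufficiently large. Let $H$ be an $n$-vertex $k$-graph with $\nu(H)=s\leq(\frac1{2k-3}-\beta)n$. If $\nu(H-v)=s$ for every vertex $v$, then $\delta_1(H)\leq\binom{n-1}{k-1}-\binom{n-1-s}{k-1}$.
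\end{lemma}

To prove Lemma~\ref{critical}, we fix a maximum matching, sample $k-1$ of its edges and $k$ uncovered vertices, and record a pattern of edges of $H$ on the sample. There are only boundedly many patterns. A pattern that occurs often must have a fractional cover, since otherwise many copies of it together would enlarge the matching. In Section 2 we bound the density of a pattern with a fractional cover by a first moment computation. In Section 3 we average this bound over the sample. The hypothesis $\nu(H-v)=s$ makes the average smaller than the extremal value by a constant, which absorbs all error terms.

Several ingredients have earlier sources. Patterns of edges between a maximum matching and the uncovered vertices were analysed for $3$-graphs in \cite{HPS09,KOT13}. Khan \cite{Kh13} enlarged partial covers by means of a theorem of Erd\H{o}s \cite{Er64} (Lemma~\ref{box} below), and turning a fractional gain into an integral one inside a blow-up is an idea familiar from Koml\'os \cite{Ko00}. The passage from fractional covers to sums of independent random variables comes from Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS12}. The first bound in Lemma~\ref{tail} is a special case of known tail inequalities \cite{FHWYZZ,MS,SW}; see also \cite{LMS}. We prove it directly, by a weighted form of the comparison that Frankl \cite{Fr13} made for shifted families. Claim~\ref{linear} and the deletion in Section 4 follow the classical induction of \cite{BDE76}, and the greedy step in Claim~\ref{often} resembles the extremal case in \cite{KOT13,LYY}.

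Throughout, $k\geq3$ is fixed and $r:=k-1$, so that $2r-1=2k-3\geq k$. We write $[n]:=\{1,\ldots,n\}$. The set of vertices covered by a matching $M$ is $V(M)$, and $H-X$ is obtained from $H$ by removing the vertices of $X$ and every edge that meets $X$.

\section{Fractional Cover}

A {\it pattern} is a subset $P$ of $\{0,1,\ldots,k\}^r$. In the application, the symbols $1,\ldots,k$ in coordinate $j$ name the vertices of the $j$th sampled edge, and the symbol $0$ names an uncovered vertex. A {\it fractional cover} of $P$ consists of functions $w_1,\ldots,w_r:\{0,1,\ldots,k\}\rightarrow[0,\infty)$ such that
\[
w_j(0)=0\ \mbox{ and }\ \sum_{i=1}^kw_j(i)\leq1\ \mbox{ for all $j\in[r]$},\qquad
\sum_{j=1}^rw_j(a_j)\geq1\ \mbox{ for all $a\in P$}.
\]
We first record what it means to have no such cover.

\begin{lemma}\label{farkas}
Suppose that a pattern $P$ has no fractional cover. Then there are nonnegative integers $c_1,\ldots,c_r$ and a list $a^1,\ldots,a^N$ of members of $P$, with repetitions allowed, such that $N>c_1+\cdots+c_r$ and
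\[
|\{h\in[N]:a^h_j=i\}|\leq c_j\quad\mbox{for all $j\in[r]$ and $i\in[k]$}.
\]
\end{lemma}

\pf Farkas' lemma (see \cite[Section 7.3]{Sch}) says that if a rational system $Aw\leq b$, $w\geq0$ has no solution, then some rational vector $y\geq0$ satisfies $y^TA\geq0$ and $y^Tb<0$. Apply it to the inequalities defining a fractional cover, in the variables $w_j(i)$ with $j\in[r]$ and $i\in[k]$. We obtain nonnegative rational multipliers $c_j$ ($j\in[r]$) and $y_a$ ($a\in P$) with $\sum_{a:\,a_j=i}y_a\leq c_j$ for all these $j,i$, and $\sum_jc_j<\sum_ay_a$. Scale the multipliers to integers, and list each $a\in P$ exactly $y_a$ times. \qed

For $0<x<1/k$, let $\mu_x$ be the product probability measure on $\{0,1,\ldots,k\}^r$ in which every coordinate takes each of the values $1,\ldots,k$ with probability $x$, and the value $0$ with probability $1-kx$. Call a pattern {\it deficient} if it contains none of the vectors $(i,0,\ldots,0)$ with $i\in[k]$.

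\begin{lemma}\label{tail}
Let $0<x<1/(2r-1)$, and let $P$ be a pattern that has a fractional cover. Then $\mu_x(P)\leq1-(1-x)^r$. If $P$ is also deficient, then
\[
\mu_x(P)\leq1-(1-x)^r-\big(1-(2r-1)x\big)\,x(1-kx)^{r-1}.
\]
\end{lemma}

\pf Let $w_1,\ldots,w_r$ be a fractional cover. Permuting the symbols $1,\ldots,k$ within a coordinate affects neither $\mu_x(P)$ nor deficiency, so we may assume that $w_j(1)$ is the largest value of $w_j$. Put $z_j:=1-w_j(1)$ and $z:=\sum_jz_j$. Let $S$ be the set of vectors having a coordinate equal to $1$, so that $\mu_x(S)=1-(1-x)^r$. We compare
\[
A:=\mu_x(P\setminus S)\quad\mbox{with}\quad B:=\mu_x(S\setminus P).
\]

Let $a$ be a random vector with law $\mu_x$ conditioned on $a\notin S$. Its coordinates are independent, and each takes each of the values $2,\ldots,k$ with probability $x/(1-x)$. Define
\[
X_j:=w_j(a_j),\qquad T_j:=\sum_{i\neq j}X_i,\qquad t:=\sum_{j=1}^r\EE T_j,\qquad q:=x(1-x)^{r-1}.
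\]
Then $X_j\leq1-z_j$ and $\EE X_j\leq\frac{x}{1-x}z_j$. Summing the latter bound gives $(1-x)t\leq(r-1)xz$, that is,
\begin{equation}\label{mean}
(1-rx)\,t\leq(r-1)x\,(z-t).
\end{equation}

If $a\in P$, then $\sum_jX_j\geq1$, and hence $T_j\geq1-X_j\geq z_j$ for every $j$. Thus ${\bf1}_{\{a\in P\}}\leq\sum_jX_j{\bf1}_{\{T_j\geq z_j\}}$. As $X_j$ and $T_j$ are independent, Markov's inequality yields
\begin{equation}\label{gain}
A=(1-x)^r\,\PP(a\in P)\leq q\sum_{j=1}^rz_j\,\PP(T_j\geq z_j)\leq qt.
\end{equation}

If $T_j<z_j$, then changing $a_j$ to $1$ produces a vector of total weight $1-z_j+T_j<1$, which lies in $S\setminus P$. The vectors whose only $1$ is in coordinate $j$ form a set of measure $q$, and these $r$ sets are disjoint. Also ${\bf1}_{\{T_j<z_j\}}\geq z_j-T_j$, since $z_j\leq1$ and $T_j\geq0$. Therefore
\begin{equation}\label{loss}
B\geq q\sum_{j=1}^r\PP(T_j<z_j)\geq q(z-t).
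\end{equation}

By (\ref{mean}), (\ref{gain}) and (\ref{loss}), we have $(1-rx)A\leq(r-1)xB$. So
\[
\mu_x(S)-\mu_x(P)=B-A\geq\frac{1-(2r-1)x}{1-rx}\,B\geq\big(1-(2r-1)x\big)B,
\]
which gives the first bound. If $P$ is deficient, then $(1,0,\ldots,0)\in S\setminus P$. Hence $B\geq x(1-kx)^{r-1}$, and the second bound follows. \qed

\section{Maximum Matching}

We need the following classical fact, and include its short proof.

\begin{lemma}[Erd\H{o}s, \cite{Er64}]\label{box}
Let $\ell,t$ be positive integers and let $\varepsilon>0$. If $V_1,\ldots,V_\ell$ are sufficiently large finite sets, then every subset $F$ of $V_1\times\cdots\times V_\ell$ of density at least $\varepsilon$ contains a product $S_1\times\cdots\times S_\ell$ with $|S_1|=\cdots=|S_\ell|=t$.
\end{lemma}

\pf The case $\ell=1$ is clear. For $\ell>1$, pick $v_1,\ldots,v_t\in V_\ell$ independently and uniformly, and let $F'$ be the set of $p\in V_1\times\cdots\times V_{\ell-1}$ with $(p,v_i)\in F$ for all $i$. By convexity, the expected density of $F'$ is at least $\varepsilon^t$. Two of the $v_i$ coincide with probability at most $t^2/|V_\ell|\leq\varepsilon^t/2$. So for some distinct $v_1,\ldots,v_t$ the density of $F'$ is at least $\varepsilon^t/2$, and induction applies to $F'$. \qed

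\noindent{\bf Proof of Lemma \ref{critical}.} Suppose that there is a sequence of counterexamples $H$ with $n\rightarrow\infty$. All asymptotic notation refers to this sequence, with $k$ and $\beta$ fixed. Thus
\begin{equation}\label{degree}
\delta_1(H)>\binom{n-1}{r}-\binom{n-1-s}{r}\geq s\binom{n-1-s}{k-2}.
\end{equation}
In particular $H$ has an edge, so $s\geq1$. Fix a maximum matching $M$, and put $U:=V(H)\setminus V(M)$ and $x:=s/n$. The bound on $s$ gives $x\leq1/3$ and
\begin{equation}\label{room}
|U|/n=1-kx\geq1-(2r-1)x\geq\beta.
\end{equation}

\begin{cla}\label{linear}
$s=\Omega(n)$.
\end{cla}

\pf Each vertex $v$ is missed by some maximum matching, and every edge through $v$ meets that matching. So $d_H(v)\leq ks\binom{n-2}{k-2}$. Since every edge meets $V(M)$, it follows from (\ref{degree}) that
\[
\frac{ns}{k}\binom{n-1-s}{k-2}\leq e(H)\leq(ks)^2\binom{n-2}{k-2}.
\]
The two binomial coefficients have the same order of magnitude because $s\leq n/3$, and the claim follows. \qed

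Label the vertices of each $e\in M$ as $e(1),\ldots,e(k)$. A {\it sample} is a tuple
\[
\omega=(e_1,\ldots,e_r,u_0,u_1,\ldots,u_r)\in M^r\times U^{r+1}.
\]
For a sample $\omega$ and a vector $a\in\{0,1,\ldots,k\}^r$, let
\[
f(\omega,a):=\{u_0,v_1,\ldots,v_r\},\quad\mbox{where}\quad
v_j:=\begin{cases}e_j(a_j)&\mbox{if $a_j\neq0$,}\\ u_j&\mbox{if $a_j=0$.}\end{cases}
\]
The pattern of $\omega$ is $P_\omega:=\{a:f(\omega,a)\in E(H)\}$. (If a vertex is repeated, then $f(\omega,a)$ is simply not an edge.)

Choose $\omega$ uniformly at random. If $a$ is chosen independently with law $\mu_x$, then $u_0,v_1,\ldots,v_r$ are independent. Moreover each $v_j$ is uniform on $V(H)$, since $x/s=(1-kx)/|U|=1/n$. Hence, by (\ref{degree}),
\begin{equation}\label{lower}
\EE\,\mu_x(P_\omega)=\PP\big(f(\omega,a)\in E(H)\big)\geq\frac{r!\,\delta_1(H)}{n^r}\geq1-(1-x)^r-o(1).
\end{equation}
The next two claims will contradict this.

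\begin{cla}\label{cover}
With probability $1-o(1)$, the pattern $P_\omega$ has a fractional cover.
\end{cla}

\pf The number of patterns depends only on $k$. So if the claim fails, there are a pattern $P$ with no fractional cover and an $\varepsilon>0$ such that $\PP(P_\omega=P)\geq\varepsilon$ for infinitely many $n$. Take $c_1,\ldots,c_r$ and $a^1,\ldots,a^N$ from Lemma~\ref{farkas}; they depend only on $P$.

Both $|M|$ and $|U|$ tend to infinity, by Claim~\ref{linear} and (\ref{room}). For large $n$, apply Lemma~\ref{box} with $\ell=2r+1$ and $t=\ell N$ to the set of samples with pattern $P$, and then shrink the $\ell$ factors one at a time to make them disjoint. This gives pairwise disjoint sets $M_1,\ldots,M_r\subseteq M$ and $U_0,\ldots,U_r\subseteq U$, each of size $N$, such that every sample in $M_1\times\cdots\times M_r\times U_0\times\cdots\times U_r$ has pattern $P$. Order each of these sets.

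For $h\in[N]$, define a sample $\omega^h$ in this product as follows. For $0\leq j\leq r$, its entry $u_j$ is the $h$th vertex of $U_j$. For $j\in[r]$, its entry $e_j$ is the $p$th edge of $M_j$, where $p:=|\{g\leq h:a^g_j=a^h_j\}|$. Note that $p\leq c_j$ whenever $a^h_j\neq0$.

Each $f(\omega^h,a^h)$ is an edge of $H$, since $a^h\in P$. These $N$ edges are pairwise disjoint. Indeed, they use different vertices of $U$, and for $i\in[k]$ the vertex labelled $i$ of the $p$th edge of $M_j$ is used only for the $p$th index $h$ with $a^h_j=i$. Among the edges of $M$, they can meet only the first $c_j$ edges of $M_j$, for $j\in[r]$. Exchanging these $c_1+\cdots+c_r<N$ edges for the $N$ new ones enlarges $M$, which is impossible. \qed

\begin{cla}\label{often}
With probability $\Omega(1)$, the pattern $P_\omega$ is deficient.
\end{cla}

\pf Call $v\in V(M)$ {\it heavy} if $v$ and $r$ independent uniform vertices of $U$ form an edge with probability at least $1/(2k)$. Let $b$ be the number of edges of $M$ that have no heavy vertex. Given that $e_1$ is such an edge, the union bound shows that with probability at least $1/2$ none of the $k$ sets $\{u_0,e_1(i),u_2,\ldots,u_r\}$ is an edge. So $P_\omega$ is deficient with probability at least $b/(2s)$, and it is enough to prove $b=\Omega(n)$.

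If $b=s$, this is Claim~\ref{linear}. Otherwise, form a set $W$ by taking one heavy vertex from each of the other $s-b\geq1$ edges of $M$. Delete the vertices of $W$ from $H$ one by one. The first deletion does not change the matching number, by hypothesis, and each later one lowers it by at most $1$. Hence $H-W$ has a matching $M'$ of size $s-(|W|-1)=b+1$.

Suppose that $b+1<|U|/(2k^4)$. We extend $M'$ by one edge for each $v\in W$. If the edge of $M$ containing $v$ is disjoint from $V(M')$, we use that edge. At most $k(b+1)$ vertices of $W$ remain, and we match them in turn to $r$-sets in $U$. At each step, at most $k(b+1)+rk(b+1)=k^2(b+1)$ vertices of $U$ are already in use. The probability that $r$ independent uniform vertices of $U$ include one of them is at most $rk^2(b+1)/|U|<1/(2k)$. As $v$ is heavy, it therefore forms an edge with $r$ unused vertices of $U$. We end with a matching of size $b+1+|W|=s+1$, a contradiction. Thus $b+1\geq|U|/(2k^4)$, and $b=\Omega(n)$ by (\ref{room}). \qed

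By Claims~\ref{cover} and~\ref{often}, with probability $\Omega(1)$ the pattern $P_\omega$ is deficient and has a fractional cover. In that event, Lemma~\ref{tail} and (\ref{room}) give $\mu_x(P_\omega)\leq1-(1-x)^r-\beta^rx$, and $x=\Omega(1)$ by Claim~\ref{linear}. Every other pattern with a fractional cover has measure at most $1-(1-x)^r$, and the patterns without one contribute $o(1)$ to the expectation. Consequently
\[
\EE\,\mu_x(P_\omega)\leq1-(1-x)^r-\Omega(1)+o(1),
\]
which contradicts (\ref{lower}) for large $n$. \qed

\section{Proof of Theorem \ref{main}}

Suppose that $\nu(H)\leq m-1$. Let $X\subseteq V(H)$ be a maximal set with $\nu(H-X)=\nu(H)-|X|$; one exists because the empty set has this property. Put $G:=H-X$, $n':=n-|X|$ and $s:=\nu(G)$. Deleting a vertex lowers the matching number by at most $1$, so the maximality of $X$ gives $\nu(G-v)=s$ for every $v\in V(G)$. Since $s+|X|\leq m-1$, we have
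\[
n'\geq\frac{2n}3,\qquad\frac{s}{n'}\leq\frac{m-|X|}{n-|X|}\leq\frac mn\leq\frac1{2k-3}-\beta,\qquad n-m\leq n'-1-s.
\]
A vertex of $G$ lies in at most $\binom{n-1}{k-1}-\binom{n'-1}{k-1}$ edges of $H$ that meet $X$. Therefore
\[
\delta_1(G)>\binom{n'-1}{k-1}-\binom{n-m}{k-1}\geq\binom{n'-1}{k-1}-\binom{n'-1-s}{k-1}.
\]
For $n_0$ large enough, this contradicts Lemma~\ref{critical} applied to $G$. \qed

\end{document}
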